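\documentclass[letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\Ho}{\mathbf{Ho}}
\newcommand{\Sub}{\mathcal{S}}
\newcommand{\dHI}{d_{\mathrm{HI}}}
\newcommand{\dHC}{d_{\mathrm{HC}}}
\newcommand{\intr}{\operatorname{int}}
\newcommand{\e}{\varepsilon}

\title{An isometry theorem for the natural pseudo-distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The natural pseudo-distance between two real-valued functions is their $L^\infty$-distance up to homeomorphism.
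De Silva, Munch and Stefanou realized it as an interleaving distance on a category with a flow, and the stability theorems of Topological Data Analysis (TDA) give lower bounds for it.
In this paper we prove a converse to these theorems.
Take two continuous functions on $\R^n$ that are standard at infinity, and add to each a positive definite quadratic form in $k$ new variables.
The natural pseudo-distance between the results converges to the homotopy interleaving distance between the original sublevel set filtrations.
If the latter is positive, the two are equal once $k$ exceeds an explicit bound, and they always agree within a factor of $3$ when $k\geq n+3$.
It follows that every stable signature which does not depend on the ambient dimension is controlled by the persistent homotopy type.
As an application we settle a question of Donatini and Frosini.
They proved that on a closed manifold the natural pseudo-distance is a difference of critical values divided by a positive integer, and in the known examples this integer is $1$ or $2$.
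We show that every positive integer is needed.
\end{abstract}

\tableofcontents

%------------------------------------------------------------
\section{Introduction}

A topological signature is designed to forget the way in which data are parametrized.
For data in the form of functions $f:\X\to\R$ and $g:\Y\to\R$, the distance that forgets the parametrization and nothing else is the \textbf{natural pseudo-distance}
\[
d_\infty(f,g)=\inf_{\Phi:\X\to\Y}\|f-g\circ\Phi\|_\infty ,
\]
where $\Phi$ ranges over homeomorphisms \cite{DF04}.
Homeomorphisms are hard to work with, so in practice one applies the transformations
\[
\text{function}
\stackrel{\rm (i)}{\longrightarrow}
\text{persistent homotopy type}
\stackrel{\rm (ii)}{\longrightarrow}
\text{persistence diagram}
\]
and compares the results.
Here (i) sends $f$ to its sublevel set filtration $\Sub f$, taken up to weak equivalence.
The stability theorem \cite{CEH07,CCGGO09} says that these steps do not increase distances.
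Building on Bubenik et al.~\cite{BdSS15}, de Silva, Munch and Stefanou \cite{dSMS18} gave a categorical explanation: $d_\infty$ is itself an interleaving distance, and $\Sub$ is a colax equivariant functor of categories with a flow.

We are concerned with the opposite inequality for step (i).
Can an interleaving of persistent homotopy types be turned back into a homeomorphism?

Earlier answers are of two kinds.
For surfaces, Di Fabio and Landi \cite{DL16} identified $d_\infty$ with an edit distance between Reeb graphs.
In general there are universality theorems, due to d'Amico et al.~\cite{dAFL10} and Lesnick~\cite{Les15} for homology, and to Blumberg and Lesnick~\cite{BL23} for their homotopy interleaving distance $\dHI$.
These realize an interleaving by two \emph{new} functions, on a space built for the purpose.
They give no upper bound on $d_\infty(f,g)$ for the functions we started with.
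The persistent homotopy type distance of Frosini et al.~\cite{FLM19} is likewise a lower bound for $d_\infty$.

In fact no upper bound can hold without some adjustment.
Two functions on the line whose successive local extrema have values $0,3,1,4,2$ and $1,3,0,4,2$ have weakly equivalent filtrations, but their minima lie in different orders, so $d_\infty>0$.
This obstruction is a lack of room.
Our main result is that lack of room is the only obstruction.
For $f:\R^n\to\R$, write $f^{[k]}(x,y)=f(x)+\|y\|$ with $y\in\R^k$.
Suppose that $f,g$ are continuous, take values in $[a,b]$ on a ball, and are standard outside it.
Theorem~\ref{thm:main} gives
\[
d_\infty(f^{[k]},g^{[k]})=\dHI(\Sub f,\Sub g)
\qquad\text{whenever}\qquad
k\geq n+2\left\lceil\frac{b-a}{\dHI(\Sub f,\Sub g)}\right\rceil+1 ,
\]
and shows that the two sides agree within a factor of $3$ whenever $k\geq n+3$.
There is no hypothesis on fundamental groups or on the number of critical points.
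For the distance function of a point cloud, passing to $f^{[k]}$ amounts to viewing the same points in $\R^{n+k}$.

This theorem makes $d_\infty$ accessible to homotopy theory.
Donatini and Frosini \cite{DF04} proved that for $C^1$ functions on homeomorphic closed manifolds,
\begin{equation}\label{eq:DF}
d_\infty(f,g)=|c-c'|/j
\end{equation}
for some positive integer $j$ and some critical values $c,c'$ of $f$ or $g$.
They showed that $j\leq2$ suffices for curves \cite{DF09} and $j\leq3$ for surfaces \cite{DF07}, and left open whether a denominator larger than $2$ is ever needed.
In Theorem~\ref{thm:denominators} we construct, for every $m\geq1$, two Morse functions on a sphere for which $j=m$ is the only possibility.

The proofs draw on several earlier ideas.
Placing two interleaved filtrations inside one space is the method of \cite{BL23}.
That homotopy equivalences become homeomorphisms after thickening is a classical principle \cite{Maz61,Wal66}.
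Toda brackets were used as obstructions to interleavings in \cite{BL23,LS23}, and the use of alternate levels in our proof of the factor $3$ follows Lanari and Scoccola \cite{LS23}.
The main new step is Theorem~\ref{thm:coupling}, which realizes an interleaving, with no loss in the parameter, in a polyhedron of bounded dimension whose stages \emph{collapse} onto the given spaces.

\paragraph{Outline}
Section~\ref{sec:definitions} contains the definitions and the facts we quote.
In Section~\ref{sec:isometry}, we prove the isometry theorem.
In Section~\ref{sec:examples}, we apply it to point clouds, to merge trees, and to the question of Donatini and Frosini.
In Section~\ref{sec:conclusion}, we deduce a universal property and list some remaining questions.

%------------------------------------------------------------
\section{Interleavings of sublevel set filtrations}\label{sec:definitions}

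In this section we recall the distances to be compared and specify the functions to which our results apply.
We write $\|\cdot\|$ for the maximum norm and $|\cdot|$ for the Euclidean norm.

\subsection{A review on interleaving distances}

Let $\mathcal D$ be a category.
Functors $F,G:(\R,\leq)\to\mathcal D$ are \textbf{$\delta$-interleaved} if there are natural maps $F(t)\to G(t+\delta)$ and $G(t)\to F(t+\delta)$ whose composites are the structure maps $F(t)\to F(t+2\delta)$ and $G(t)\to G(t+2\delta)$.
This is the notion attached to the strict flow on $\mathcal D^{\R}$ given by shifting \cite[Section~3.1]{dSMS18}.
Two objects of $\Top^{\R}$ are \textbf{weakly equivalent} if they are joined by a zigzag of natural transformations that are objectwise weak homotopy equivalences.
Let $\Ho$ be the category obtained from $\Top$ by inverting the weak homotopy equivalences.

\begin{definition}[\cite{BL23}]
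Let $F,G\in\Top^\R$.
The \textbf{homotopy interleaving distance} $\dHI(F,G)$ is the infimum of those $\delta$ for which $F,G$ are weakly equivalent to $\delta$-interleaved functors $F',G'$.
The \textbf{homotopy commutative distance} $\dHC(F,G)$ is the infimum of those $\delta$ for which $F,G$ are $\delta$-interleaved in $\Ho^\R$.
\end{definition}

Both are extended pseudometrics \cite{BL23}, and $\dHC\leq\dHI$.

An \textbf{$\R$-space} is a space with a continuous real-valued function $f$.
Its sublevel set filtration is $\Sub f(t)=f^{-1}(-\infty,t]$.
Two $\R$-spaces are isomorphic if $f=g\circ\Phi$ for a homeomorphism $\Phi$.
If instead $\|f-g\circ\Phi\|_\infty\leq\delta$, then $\Phi$ and $\Phi^{-1}$ restrict to a $\delta$-interleaving of $\Sub f$ and $\Sub g$.

\subsection{A review on piecewise linear topology}

Polyhedra are compact and may be empty.
We write $C\searrow K$ if $C$ collapses onto the subpolyhedron $K$.
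We use the following standard facts \cite{RS72,Hud69}, in which $V$ is a piecewise linear (PL) manifold of dimension~$N$.

\begin{itemize}
\item[(P1)]
A compact PL manifold neighborhood $P\subset\intr V$ of a polyhedron $K$ is a regular neighborhood of $K$ if and only if $P\searrow K$.
Any two are related by a PL ambient isotopy fixing $K$ and $\partial V$.
A regular neighborhood of a collapsible polyhedron is a PL ball.
\item[(P2)]
Let $\psi$ be linear on the simplices of a triangulation of $V$.
Suppose that $t$ is not a vertex value and that $\{\psi\leq t\}$ is a compact subset of $\intr V$.
Then $\{\psi\leq t\}$ is a regular neighborhood of the subcomplex spanned by the vertices with $\psi<t$, and its boundary is $\{\psi=t\}$.
\item[(P3)]
A polyhedron of dimension $d$ has a PL embedding in $\R^N$ if $N\geq2d+1$.
If $N\geq2d+3$, any two homotopic PL embeddings of it in $\intr V$ are related by a PL ambient isotopy fixing $\partial V$.
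\end{itemize}

\subsection{Tame functions and their stabilizations}

Fix $n\geq1$ and $a<b$, and let $Q=[-1,1]^n$.

\begin{definition}
A continuous function $f:\R^n\to\R$ is in \textbf{normal form} if $a\leq f\leq b$ on $Q$ and $f(x)=b+\|x\|-1$ for $\|x\|\geq1$.
It is \textbf{$[a,b]$-tame} if it is isomorphic to a function in normal form.
Its \textbf{$k$-th stabilization} is the function $f^{[k]}(x,y)=f(x)+\|y\|$ on $\R^n\times\R^k$.
\end{definition}

Tameness is only a condition at infinity.
For instance, suppose that $a\leq f\leq b$ on a round ball about the origin, and that $f$ increases strictly to infinity along each ray outside the ball.
Reparametrizing the rays shows that $f$ is $[a,b]$-tame.
In the same way, $f^{[k]}$ is isomorphic to $f(x)+|y|^2$.

Shrinking $y$ to $0$ shows that the inclusion $\Sub f\to\Sub f^{[k]}$ is an objectwise homotopy equivalence.
Hence, for every $k$,
\begin{equation}\label{eq:soft}
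\dHC(\Sub f,\Sub g)\leq\dHI(\Sub f,\Sub g)\leq d_\infty(f^{[k]},g^{[k]}).
\end{equation}

%------------------------------------------------------------
\section{The Isometry Theorem}\label{sec:isometry}

The goal of this section is to reverse the inequalities in \eqref{eq:soft}.

\begin{theorem}\label{thm:main}
Let $f,g:\R^n\to\R$ be $[a,b]$-tame.
\begin{enumerate}
\item[(a)] If $\ell\geq1$ is an integer and $k\geq n+2\ell+1$, then
\[
\dHI(\Sub f,\Sub g)\leq d_\infty(f^{[k]},g^{[k]})\leq\max\left\{\dHI(\Sub f,\Sub g),\ \frac{b-a}{\ell}\right\}.
\]
In particular $d_\infty(f^{[k]},g^{[k]})$ converges to $\dHI(\Sub f,\Sub g)$, and is eventually equal to it if the latter is positive.
\item[(b)] If $k\geq n+3$, then $d_\infty(f^{[k]},g^{[k]})\leq3\,\dHC(\Sub f,\Sub g)$.
\end{enumerate}
\end{theorem}

We first convert an interleaving into a system of inclusions between polyhedra.
We then show that regular neighborhoods of these polyhedra are, after a homeomorphism, the sublevel sets of $f^{[k]}$ and $g^{[k]}$.

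\subsection{Realizing interleavings by collapses}

The first lemma is a relative form of the simplicial mapping cylinder.
By $\dim(J\setminus K)$ we mean the largest dimension of a simplex of $J$ not contained in $K$.

\begin{lemma}\label{lem:cylinder}
Let $K\subset J$ be polyhedra and let $\rho:J\to K$ be a continuous retraction.
Then there is a polyhedron $C\supset J$ such that $C\searrow K$, the map $\rho$ extends to a retraction $C\to K$, and $\dim(C\setminus K)\leq\dim(J\setminus K)+1$.
\end{lemma}

\begin{proof}
By relative simplicial approximation \cite{Zee64}, we can triangulate $(J,K)$ so that $\rho$ is homotopic rel $K$ to a simplicial retraction $u$.
In particular, a simplex with all its vertices in $K$ lies in $K$.
Order the vertices of $J$ with those of $K$ last.
Let $C$ be the abstract complex consisting of $K$ and all subsets of the sets
\[
\{v_0,\dots,v_i\}\cup u(\{v_i,\dots,v_d\}),
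\]
where $v_0<\dots<v_d$ is a simplex of $J$ and $v_i\notin K$.
Taking $v_i$ to be the last vertex outside $K$ shows that $J\subset C$.
The dimension bound is immediate.
The vertex map $u$ defines a simplicial retraction $C\to K$, so $\rho$ extends to $C$ by the homotopy extension property.

Every simplex of $C$ outside $K$ is uniquely a union $\alpha\cup\beta$, where $\alpha$ is nonempty and has no vertex in $K$, and $\beta$ is a possibly empty simplex of $K$.
Put $w_\alpha=u(\max\alpha)$.
Lowering the index $i$ in the display to that of $\max\alpha$ shows that $\alpha\cup\beta\cup\{w_\alpha\}$ also lies in $C$.
Pair $\alpha\cup\beta$ with $\alpha\cup\beta\cup\{w_\alpha\}$ whenever $w_\alpha\notin\beta$.
Remove these pairs in order of decreasing size of $\alpha$, and for each $\alpha$ in order of decreasing size of $\beta$.
Each removal is an elementary collapse, and what remains is $K$.
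\end{proof}

For integers $r\geq0$ and $q\geq1$, let $\Pi_{r,q}$ be the poset $\{1,\dots,r\}\times\{0,1\}$ in which $(i,s)\leq(j,s)$ when $i\leq j$, and $(i,s)\leq(j,1-s)$ when $i+q\leq j$.
Sampling a $\delta$-interleaving at $r$ points with spacing $\delta/q$ gives a functor on $\Pi_{r,q}$.

\begin{theorem}\label{thm:coupling}
Let $Z:\Pi_{r,q}\to\Top$ be a functor.
For $s=0,1$, let $E_{(1,s)}\subset\dots\subset E_{(r,s)}$ be polyhedra of dimension at most $n$, with weak equivalences $E_{(i,s)}\to Z(i,s)$ that are natural in $i$.
Then there is a polyhedron $W$ of dimension at most $n+\lfloor(r-1)/q\rfloor$, with subpolyhedra $W_p$ for $p\in\Pi_{r,q}$ and PL embeddings of $E_{(r,0)}$ and $E_{(r,1)}$, such that
\[
W_p\subset W_{p'}\ \text{ for }p\leq p',
\qquad\text{and}\qquad
W_p\searrow E_p\ \text{ for all }p.
\]
\end{theorem}

\begin{proof}
We treat the elements $p=(i,s)$ in order of increasing $i$, enlarging $W$ each time.
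Let $N_p$ be the set of points added at step $p$.
We will have $W_p=\bigcup_{p'\leq p}N_{p'}$.
We will also have maps $w_p:W_p\to Z(p)$, natural in $p$, that extend the given maps on $E_p$.

Put $p^-=(i-1,s)$ and $p^*=(i-q,1-s)$, with the convention that spaces whose first index is less than $1$ are empty.
Every $p'<p$ satisfies $p'\leq p^-$ or $p'=p^*$.
Glue $E_p$ to the polyhedron built so far along $E_{p^-}$, and set
\[
J_0=W_{p^-}\cup E_p,\qquad J=J_0\cup W_{p^*}.
\]
Then $J\setminus J_0=N_{p^*}$.
Since $W_{p^-}\searrow E_{p^-}$, we have $J_0\searrow E_p$.

By naturality, the maps already defined on $W_{p^-}$, $W_{p^*}$ and $E_p$ combine to give a map $w:J\to Z(p)$.
Its restriction to $E_p$ is a weak equivalence, and hence so is its restriction to $J_0$.
The lifting property of weak equivalences, applied to the pair $(J,J_0)$, now gives a retraction $\rho:J\to J_0$ with $w\rho\simeq w$.

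Apply Lemma~\ref{lem:cylinder} to $\rho$, glue the resulting polyhedron $C$ along $J$, and set $W_p=C$.
Then $W_p\searrow J_0\searrow E_p$.
The map $w\rho$ extends over $C$, so by homotopy extension $w$ does too.
Let $w_p$ be such an extension.
This completes the inductive step.

Finally, $N_p$ is contained in $E_p\cup(C\setminus J_0)$, so $\dim N_p\leq\max\{n,\dim N_{p^*}+1\}$.
Passing from $p$ to $p^*$ lowers $i$ by $q$.
Therefore $\dim N_{(i,s)}\leq n+\lfloor(i-1)/q\rfloor$.
\end{proof}

Notice that the dimension is governed by the ratio $r/q$.
We may therefore sample an interleaving as finely as we wish without needing more room.

\subsection{Straightening sublevel sets}

Let $f$ be in normal form and linear on the simplices of a triangulation of $Q$.
Let $K_f(t)\subset Q$ be the subcomplex spanned by the vertices with $f\leq t$.
If $t<b$ is not a vertex value, then the inclusion $K_f(t)\subset\Sub f(t)$ is a homotopy equivalence by (P2).
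Put $N=n+k$ and $M_f(t)=\Sub f^{[k]}(t)\subset\R^N$.
For a cube $B\subset\R^N$ and a number $b'>b$, let $\widehat B$ be the union of $B$ and $\partial B\times[b',\infty)$, glued along $\partial B=\partial B\times\{b'\}$.

\begin{lemma}\label{lem:straighten}
Assume $N\geq2n+3$.
Let $t_1<\dots<t_r<b$ be numbers that are not vertex values, and put $K_i=K_f(t_i)$.
Let $e_i:K_i\to\R^N$ be PL embeddings, let $P_i$ be a regular neighborhood of $e_i(K_i)$, and let $P_{r+1}=B$.
Suppose that $P_i\subset\intr P_{i+1}$ for $i\leq r$, and that $e_i$ is homotopic to $e_{i+1}|_{K_i}$ in $P_{i+1}$ for $i<r$.

Then there is a homeomorphism $\Phi_f:\R^N\to\widehat B$ that takes each $M_f(t_i)$ onto $P_i$, takes $M_f(b')$ onto $B$, and takes $\{f^{[k]}=t\}$ onto $\partial B\times\{t\}$ for every $t\geq b'$.
\end{lemma}

\begin{proof}
We first identify the sublevel sets.
Take $R$ large.
Extend the triangulation of $Q$ radially to a convex cell structure on $[-R,R]^n$, with new vertices only on the outer boundary.
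Divide $[-R,R]^k$ into cones from the origin over its faces.
Then $f^{[k]}$ is affine on each product cell, and its value exceeds $b'$ at every vertex outside $Q\times\{0\}$.
Triangulate the product without adding vertices.
By (P2), $M_f(t_i)$ is a regular neighborhood of $K_i=K_i\times\{0\}$, and $M_f(b')$ is a regular neighborhood of $Q$.
By (P1), there is a PL homeomorphism $\Phi:M_f(b')\to B$.

We correct $\Phi$ by descending induction on $i$.
Suppose that $\Phi(M_f(t_j))=P_j$ for $i<j\leq r$, and that $\Phi|_{K_i}$ is homotopic to $e_i$ in $P_{i+1}$.
For $i=r$ this holds because $B$ is contractible.
By (P3), an isotopy of $P_{i+1}$ fixing its boundary arranges that $\Phi|_{K_i}=e_i$.
Now $\Phi(M_f(t_i))$ and $P_i$ are regular neighborhoods of $e_i(K_i)$ in $\intr P_{i+1}$.
By (P1), a further isotopy fixing $e_i(K_i)$ and $\partial P_{i+1}$ makes them equal.
Then $\Phi|_{K_{i-1}}=e_i|_{K_{i-1}}$ is homotopic to $e_{i-1}$ in $P_i$, so the induction continues.

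It remains to extend $\Phi$.
Put $h(x)=\max\{\|x\|-1,0\}$.
Consider the flow on $\R^N$ that at time $\tau$ multiplies $y$ by $e^\tau$, fixes $x$ if $x\in Q$, and otherwise moves $x$ along its ray so that $h(x)$ is multiplied by $e^\tau$.
Along an orbit, $f^{[k]}$ has the value
\[
\min\{f(x),b\}+e^\tau\big(h(x)+\|y\|\big).
\]
The flow therefore identifies $\{f^{[k]}\geq b'\}$ with $\partial M_f(b')\times[b',\infty)$, in such a way that $f^{[k]}$ is the second coordinate.
Extend $\Phi$ over this set as a product.
\end{proof}

\subsection{From interleavings to homeomorphisms}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound in (a) is \eqref{eq:soft}.
For the upper bounds, put $f,g$ in normal form.
Changing one of the functions by at most $\eta$ changes each of the distances by at most $\eta$.
So we may assume that both are linear on the simplices of a triangulation of $Q$.
Put $N=n+k$.

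Both parts use the same grid.
Given $\e>0$, choose $t_i=t_0+i\e$ for $i\in\mathbb Z$ so that $t_0<a<t_1$ and no $t_i$ is a vertex value of $f$ or $g$.
Let $r$ be the last index with $t_r<b$, and choose $b'$ with $b<b'<t_{r+1}$.

\medskip\noindent
(a) Let $\delta>\max\{\dHI(\Sub f,\Sub g),(b-a)/\ell\}$, let $q$ be a large integer, and put $\e=\delta/q$.
Choose $\delta$-interleaved functors $F,G$ that are weakly equivalent to $\Sub f,\Sub g$.
They give a functor $Z$ on $\Pi_{r,q}$, with $Z(i,0)=F(t_i)$ and $Z(i,1)=G(t_i)$.
Put $E_{(i,0)}=K_f(t_i)$ and $E_{(i,1)}=K_g(t_i)$.

A finite sequence of inclusions of polyhedra is cofibrant in the projective model structure on sequences of spaces, and every sequence is fibrant.
Hence the zigzags can be replaced by direct weak equivalences $E_{(i,s)}\to Z(i,s)$, natural in $i$.
Let $W$ be given by Theorem~\ref{thm:coupling}.
Since $(r-1)\e<b-a<\ell\delta$, we have $\dim W\leq n+\ell$.
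By (P3) we may regard $W$ as a subpolyhedron of $\R^N$.

Triangulate $\R^N$ so that every $W_p$ is a full subcomplex.
Let $\psi_p$ be linear on simplices, equal to $0$ at the vertices of $W_p$, and equal to $1$ at the other vertices.
For $p=(i,s)$ define
\begin{equation}\label{eq:nbhd}
P_p=\{\psi_p\leq i/(i+1)\}.
\end{equation}
This is a regular neighborhood of $W_p$ by (P2).
Since $W_p\searrow E_p$, it is also a regular neighborhood of $E_p$.
If $p<p'$, then $\psi_{p'}\leq\psi_p$ and $p'$ has the larger first index, so $P_p\subset\intr P_{p'}$.
Choose a cube $B$ containing every $P_p$ in its interior.

Apply Lemma~\ref{lem:straighten} to $f$ with the neighborhoods $P_{(i,0)}$, and to $g$ with the neighborhoods $P_{(i,1)}$.
Put $\tilde f=f^{[k]}\circ\Phi_f^{-1}$ and $\tilde g=g^{[k]}\circ\Phi_g^{-1}$.
These functions on $\widehat B$ agree outside $B$.
Let $z\in B$, and choose $i\geq1$ with $t_{i-1}<\tilde f(z)\leq t_i$.
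If $i+q\leq r$, then $z\in P_{(i,0)}\subset P_{(i+q,1)}$, so $\tilde g(z)\leq t_{i+q}$.
If $i+q>r$, then $\tilde g(z)\leq b'<t_{i+q}$.
In both cases $\tilde g(z)<\tilde f(z)+\delta+\e$.
The same holds with $f$ and $g$ exchanged, so
\[
d_\infty(f^{[k]},g^{[k]})\leq\|\tilde f-\tilde g\|_\infty\leq\delta+\delta/q .
\]
Let $q\to\infty$, and then take the infimum over $\delta$.

\medskip\noindent
(b) Let $\delta>\dHC(\Sub f,\Sub g)$ and put $\e=\delta$.
For $1\leq i\leq r$, let $E_i$ be a copy of $K_f(t_i)$ if $i$ is odd, and of $K_g(t_i)$ if $i$ is even.
A $\delta$-interleaving in $\Ho^\R$ gives maps $u_i:E_i\to E_{i+1}$ such that $u_{i+1}u_i$ is homotopic to the inclusion $E_i\to E_{i+2}$.

Apply Lemma~\ref{lem:cylinder} to the retraction $E_i\sqcup E_{i+1}\to E_{i+1}$ defined by $u_i$.
This gives a polyhedron $C_i\searrow E_{i+1}$ of dimension at most $n+1$.
The extended retraction is homotopic to the identity of $C_i$, so the inclusion of $E_i$ is homotopic to $u_i$ in $C_i$.
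Put $W_1=E_1$ and $W_{i+1}=W_i\cup_{E_i}C_i$.
Then $W_i\searrow E_i$.
In $W_{i+2}$, the inclusion of $E_i$ is homotopic to its inclusion through $E_{i+2}$.

Since $N\geq2n+3$, we can embed $W_r$ in $\R^N$.
Choose nested regular neighborhoods $P_i$ of $W_i$ as in \eqref{eq:nbhd}, and a cube $B$ containing them in its interior.
Apply Lemma~\ref{lem:straighten} to $f$ with the odd indices and to $g$ with the even indices, and define $\tilde f,\tilde g$ as before.
For $z\in B$, choose an odd $i\geq1$ with $t_{i-2}<\tilde f(z)\leq t_i$.
If $i<r$, then $z\in P_i\subset P_{i+1}$; otherwise $b'<t_{i+1}$.
In both cases $\tilde g(z)\leq t_{i+1}<\tilde f(z)+3\delta$.
Using the even indices gives the opposite inequality.
Hence $d_\infty(f^{[k]},g^{[k]})\leq3\delta$.
\end{proof}

%------------------------------------------------------------
\section{Examples}\label{sec:examples}

In this section we use Theorem~\ref{thm:main} in both directions.
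First we recognize two familiar interleaving distances as natural pseudo-distances.
Then we compute natural pseudo-distances by means of homotopy theory.

\subsection{Point clouds and merge trees}

For a nonempty compact set $A\subset\R^n\subset\R^N$, let $d^N_A:\R^N\to\R$ be the Euclidean distance to $A$.
The \textbf{offset filtration} of $A$ is $\mathcal O(A)=\Sub d^n_A$.
When $A$ is finite, it is weakly equivalent to the \v Cech filtration by the nerve theorem.

\begin{corollary}
Let $A,A'\subset\R^n$ be nonempty compact subsets of a ball of radius $R>0$, and put $\delta=\dHI(\mathcal O(A),\mathcal O(A'))$.
Then
\[
d_\infty(d^N_A,d^N_{A'})=\delta
\]
for all $N\geq2n+2\lceil3R/\delta\rceil+1$ if $\delta>0$, and for all $N\geq2n+3$ if $\delta=0$.
\end{corollary}

\begin{proof}
The function $d=d^n_A$ is at most $2R$ on the ball and increases strictly along rays outside it, so it is $[0,3R]$-tame.
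We have $d^N_A(x,y)=\sqrt{d(x)^2+|y|^2}$.
Rescaling $y$ to have maximum norm $d_A^N(x,y)-d(x)$ gives an isomorphism from $d^N_A$ to $d^{[N-n]}$.
The same holds for $A'$, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{corollary}
Let $f,g:\R\to\R$ be PL and $[a,b]$-tame.
For all large $k$, the distance $d_\infty(f^{[k]},g^{[k]})$ equals the interleaving distance \cite{MBW13} between the merge trees $\pi_0\Sub f$ and $\pi_0\Sub g$.
\end{corollary}

\begin{proof}
The sublevel sets are finite unions of intervals, so $\Sub f\to\pi_0\Sub f$ is an objectwise weak equivalence, and likewise for $g$.
Thus $\dHI(\Sub f,\Sub g)$ is at most the interleaving distance of the merge trees.
Applying $\pi_0$ to an interleaving gives the opposite inequality.
Now use Theorem~\ref{thm:main}.
\end{proof}

\subsection{The denominators of the natural pseudo-distance}

A finite nonzero bottleneck distance between the diagrams of two Morse functions has the form \eqref{eq:DF} with $j\leq2$.
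The natural pseudo-distance behaves differently.

\begin{theorem}\label{thm:denominators}
For every $m\geq1$ there are a sphere $S^N$ and Morse functions $f,g:S^N\to\R$ with the following property.
For a positive integer $j$, the number $j\cdot d_\infty(f,g)$ is the distance between two critical values of $f$ or $g$ if and only if $j=m$.
\end{theorem}

We will construct two filtrations for which the obstruction to an interleaving appears only after passing back and forth $m$ times.

\subsubsection{A chain of maps between spheres}

Fix an odd prime $p>m$ and put $\kappa=2p-2$.
Cohomology has coefficients in $\mathbb Z/p$, and $P^1$ is the first Steenrod power, which has degree $\kappa$.
The Adem relations give $(P^1)^p=p!\,P^p=0$.

Let $S$ be weakly equivalent to $S^d$.
We call a map $u:T\to S$ \textbf{detected} if there is a map $\iota:S^{d+\kappa-1}\to T$ such that $P^1$ is nonzero on $H^d$ of the mapping cone of $u\iota$.
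This property is invariant under isomorphism of arrows in $\Ho$.
It is preserved by composing with a self-map of $S^d$ of degree prime to $p$.
If a composite $uv$ is detected, then so is $u$.

We need the following facts about the stable stems $\pi^S_s$ \cite[Chapter~XIII]{Tod62}.
There is a detected element $\alpha_1\in\pi^S_{\kappa-1}$, and
\begin{equation}\label{eq:toda}
\pi^S_s\text{ is finite of order prime to }p
\quad\text{if}\quad
0<s<p\kappa-2\ \text{ and }\ s\not\equiv-1\pmod\kappa .
\end{equation}
All our spheres have dimension greater than $p\kappa$, so the homotopy groups in this range are stable, and a self-map of degree $D$ acts on them as multiplication by $D$.
Suppose that the obstruction to extending a map into a sphere over a cell lies in a stem covered by \eqref{eq:toda}.
Then we can remove the obstruction by composing with a self-map of degree prime to $p$.

A \textbf{string} of length $j$ and bottom $d$ is a space whose reduced cohomology has a basis $x,P^1x,\dots,(P^1)^{j-1}x$ with $x$ of degree $d$.
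Since $(P^1)^p=0$, there is no string of length $p+1$.

\begin{lemma}\label{lem:string}
Let $T$ be a string of length $j$ and bottom $d+\kappa-1$, let $S$ be weakly equivalent to $S^d$, and let $u:T\to S$ be detected.
Then the mapping cone of $u$ is a string of length $j+1$ and bottom $d$.
\end{lemma}

\begin{proof}
The reduced cohomology of the cone consists of a class $x$ of degree $d$ together with the reduced cohomology of $\Sigma T$, which begins in degree $d+\kappa$.
Restriction to the cone of $u\iota$ shows that $P^1x\neq0$.
The claim follows because $P^1$ commutes with suspension.
\end{proof}

Put $\nu_i=\nu-i(\kappa-1)$, with $\nu$ so large that $\nu_m>p\kappa$, and write $S_i=S^{\nu_i}$.
Thus $\alpha_1$ maps $S_{i-1}$ to $S_i$.
All complexes below have a single $0$-cell, attaching maps are pointed and cellular, and the cones and cylinders that we attach are reduced.

\begin{lemma}\label{lem:X}
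There is a string $X$ of length $p-m$, whose cells of positive dimension have dimensions $\nu+J\kappa-1$ for $1\leq J\leq p-m$, together with a detected map $X\to S_0$.
\end{lemma}

\begin{proof}
Suppose that $T$ is a string of length $j<p$ with one cell in each dimension $d+J\kappa-1$ for $1\leq J\leq j$.
Map its bottom sphere to $S^d$ by $\alpha_1$.
The obstructions to extending this map lie in the stems $J\kappa-2$ for $2\leq J\leq j$, which are covered by \eqref{eq:toda}.
We obtain a detected map $T\to S^d$.
By Lemma~\ref{lem:string}, its cone is a complex of the same kind, with length $j+1$ and bottom $d$.
Start with $T=S_{m-p}$ and repeat until the length is $p-m$.
\end{proof}

\subsubsection{Two filtrations}

Choose an irrational number $\sigma$ with $m/(m+1)<\sigma<1$.
Put $s_i=i\sigma$ for $0\leq i\leq m$, and put $s_{m+1}=m$.
Then $s_i<s_{i+1}\leq(i+1)\sigma$ for $0\leq i\leq m$.
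We consider functors $F,G\in\Top^\R$ with the following properties.
\begin{itemize}
\item[(F1)] $F(t)\simeq X$ for $-2\sigma\leq t<0$, and $F(t)\simeq S_i$ for $s_i\leq t<s_{i+1}$ and $0\leq i\leq m$.
\item[(F2)] The structure maps of $F$ within each of these intervals are weak equivalences, and those from one interval to the next are detected.
\item[(F3)] $G(t)$ is weakly contractible for $0\leq t<m$.
\end{itemize}

\begin{lemma}\label{lem:lower}
If $F,G$ satisfy (F1)--(F3), then $\dHI(F,G)\geq1$.
\end{lemma}

\begin{proof}
The hypotheses are invariant under weak equivalence.
So it suffices to rule out a $\delta$-interleaving of $F$ and $G$ with $\sigma\leq\delta<1$.
Suppose there is one, and put $F_i=F(i\delta)$ and $G_i=G(i\delta)$.
By the choice of $\sigma$ we have $-\delta\in[-2\sigma,0)$, and $i\delta\in[s_i,s_{i+1})$ for $0\leq i\leq m$.
Hence $F_{-1}\simeq X$, and for $0\leq i\leq m$ the space $F_i$ is weakly equivalent to $S_i$, the map $F_{i-1}\to F_i$ is detected, and $G_i$ is weakly contractible.
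Each of $F_i,G_i$ maps to each of $F_{i+1},G_{i+1}$, and the resulting diagram commutes strictly.

We define spaces $T_i$ with maps to $F_{i+1}$ and $G_{i+1}$, such that the two composites into $F_{i+2}$ agree, as do the two composites into $G_{i+2}$.
Start with $T_{-1}=F_{-1}$.
Let $T_i$ be the double mapping cylinder of
\[
F_i\longleftarrow T_{i-1}\longrightarrow G_i .
\]
By the inductive hypothesis, the maps from $F_i$ and $G_i$ to $F_{i+1}$ extend over $T_i$, constantly along the cylinder lines.
The same holds for the maps to $G_{i+1}$.
The required composites agree on $F_i$ and $G_i$, and hence on $T_i$.

For $0\leq i\leq m$, the space $T_i$ has the cohomology of the mapping cone of $T_{i-1}\to F_i$, since $G_i$ is weakly contractible.
This map is detected, because its restriction to $F_{i-1}$ is.
By Lemma~\ref{lem:string} and induction, $T_i$ is a string of length $p-m+i+1$ and bottom $\nu_i$.
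Then $T_m$ has length $p+1$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:upper}
There is a finite contractible CW complex $W$ with filtrations by subcomplexes $F,G$ that satisfy (F1)--(F3) and
\[
F(t)\subset G(t+1),\qquad G(t)\subset F(t+1)\qquad\text{for all }t.
\]
Both filtrations are empty for $t<-2\sigma$, equal to $X$ for $-2\sigma\leq t<0$, and equal to $W$ for $t\geq m$.
\end{lemma}

\begin{proof}
Put $X$ into both filtrations at time $-2\sigma$.
We attach further cells in order of increasing time $t\in[0,m)$.
Each is \emph{born} in one filtration at some time $t$, attached to cells already in that filtration, and \emph{enters} the other at time $t+1$.
Cells that enter at the same time do so in the order of their creation.
In this way, the cells that a given cell is attached to are always present when it enters.
There are three kinds of birth.

\begin{enumerate}
\item At time $0$, the cells of the cone on $X$ are born in $G$.
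\item At time $s_j$, for $0\leq j\leq m$, the cells of a mapping cylinder $Y_j\to S_j$ are born in $F$.
Here $Y_0=X$, and $Y_j=S_{j-1}$ for $j\geq1$.
\item When a $d$-cell enters a filtration before time $m$, a $(d+1)$-cell is immediately born there to cancel it.
\end{enumerate}

A cell of the first two kinds that is born at time $s_i$ has dimension $\nu_i+J\kappa$, where $0\leq J\leq p-m$ if $i=0$, and $J\in\{0,1\}$ if $i\geq1$.
Its successive cancellations raise time and dimension by one each.
So there are finitely many cells, and each entering cell has a time of entry $\tau$ and a dimension $d$ of the form
\begin{equation}\label{eq:cells}
\tau=s_i+\lambda,\qquad d=\nu_i+J\kappa+\lambda-1,\qquad\lambda\in\{1,2,\dots\}.
\end{equation}
Since $\sigma$ is irrational, no cell enters at any of the times $s_0,\dots,s_m$.

We now specify the attaching maps.
Cancellation in $G$ is easy.
A contractible complex with one extra $d$-cell is homotopy equivalent to $S^d$, and we attach the new cell along a generator of $\pi_d$.
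This gives (F3).

For $F$, we maintain compatible homotopy equivalences $u_j:F(t)\to S_j$ for $t\in[s_j,s_{j+1})$.
Let $F^-$ be the stage of $F$ just before time $s_j$.
We have a detected map $F^-\to S_j$, namely $\alpha_1u_{j-1}$ if $j\geq1$, and the map of Lemma~\ref{lem:X} if $j=0$.
The interval $[s_j,s_{j+1})$ has length less than $1$.
So all the cells that will enter $F$ during it already exist, and together with $F^-$ they form a subcomplex $V$.

We claim that the detected map extends over $V$ after composing with a map of degree prime to $p$.
Consider a cell of $V\setminus F^-$, with data as in \eqref{eq:cells}.
We have $(i+\lambda)\sigma<\tau<(j+1)\sigma$, so the integer $e=j-i-\lambda$ satisfies $0\leq e\leq m-1$.
The obstruction lies in the stem
\[
d-1-\nu_j=(j-i+J)\kappa-2-e .
\]
This number is positive, because $j-i\geq e+1$.
It is not congruent to $-1$ modulo $\kappa$, because $2\leq2+e\leq p\leq\kappa$.
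It is at most $p\kappa-2$, because $j-i+J\leq p$.
Equality would require $i=0$, $j=m$ and $e=0$, and hence $\tau=m$, which is outside the interval.
So \eqref{eq:toda} applies, and the claim follows one cell at a time.

Call the resulting map $u_j:V\to S_j$.
Choose a homotopy equivalence $v:Y_j\to F^-$.
At time $s_j$, attach the mapping cylinder of $u_jv$ to $F^-$ along $v$.
Then $u_j$ extends to a homotopy equivalence $F(s_j)\to S_j$.

Later in the interval, let $F'$ be the current complex and suppose that a $d$-cell $c$ enters.
The equivalence $u_j:F'\to S_j$ is already extended over $c$.
Hence $c$ is attached by a null-homotopic map, and there is a map $S^d\to F'\cup c$ of degree one on $c$.
After subtracting an element of $\pi_d(F')$, its composite with $u_j$ is null-homotopic.
Attach the cancelling cell along this map and extend $u_j$ over it.
The inclusion of $F'$ in the result is a homology isomorphism of simply connected complexes, so $u_j$ is still a homotopy equivalence.
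This gives (F1) and (F2).

At time $m$, let every remaining cell enter, and let $W$ be the cone on the whole complex.
Put $F(t)=G(t)=W$ for $t\geq m$.
The two times at which any cell appears differ by at most $1$, which gives the stated inclusions.
\end{proof}

\subsubsection{Realization on a sphere}

\begin{proof}[Proof of Theorem~\ref{thm:denominators}]
Let $F,G$ be given by Lemma~\ref{lem:upper}.
By Lemma~\ref{lem:lower}, $\dHI(F,G)=1$.
List the numbers $-2\sigma,s_0,\dots,s_m,m$ as $c_0<\dots<c_r$.
Up to weak equivalence, $F$ is a filtration by polyhedra that changes only at these values and ends in a contractible space.

Embed the stages at $c_0,\dots,c_{r-1}$ in some $\R^n$, and choose smooth regular neighborhoods $M_0,\dots,M_{r-1}$ of them \cite{Hir62}, each in the interior of the next.
Let $M_r$ be a round ball containing them in its interior.
Define a smooth function $f_0$ as follows.
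It equals $c_0$ on $M_0$.
It rises from $c_{i-1}$ to $c_i$ across a thin outer collar of $M_{i-1}$, with no critical points in the open collar, and equals $c_i$ on the rest of $M_i\setminus M_{i-1}$.
Outside $M_r$ it is radial with positive derivative, and it equals $|x|^2$ for large $x$.
Then $f_0$ is $[-2\sigma,m]$-tame, its critical values are the $c_i$, and $\Sub f_0$ is weakly equivalent to $F$.
Construct $g_0$ from $G$ in the same way, with the same $n$.
Theorem~\ref{thm:main} gives
\[
d_\infty\big(f_0(x)+|y|^2,\ g_0(x)+|y|^2\big)=1
\]
on $\R^N=\R^n\times\R^k$, for large $k$.

Next we compactify.
Let $c_\infty$ be a large integer multiple of $\sigma$.
Choose a smooth function $h:\R\to\R$ with $0<h'\leq1$, such that $h(t)=t$ for $t\leq m$ and $h(t)=c_\infty-e^{-t}$ for large $t$.
Compose the two functions with $h$.
The results tend to $c_\infty$ at infinity, with all derivatives decreasing rapidly, so they extend to smooth functions $f_1,g_1$ on $S^N=\R^N\cup\{\infty\}$.
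Homeomorphisms of $\R^N$ extend to $S^N$ and $h$ is $1$-Lipschitz, so $d_\infty(f_1,g_1)\leq1$.
The filtrations $\Sub f_1,\Sub g_1$ still satisfy (F1)--(F3), so $d_\infty(f_1,g_1)=1$ by Lemma~\ref{lem:lower}.

Every critical value of $f_1$ or $g_1$ is either $m$ or an integer multiple of $\sigma$.
Since $\sigma$ is irrational, the only positive integer that is a difference of two critical values is $m$.

Finally, let $f,g$ be Morse functions that are $C^1$-close to $f_1,g_1$.
Then $d_\infty(f,g)$ is close to $1$, and every critical value of $f$ or $g$ is close to one of $f_1$ or $g_1$.
If \eqref{eq:DF} holds for $f,g$, then $j$ is bounded and is close to one of the finitely many differences of critical values of $f_1,g_1$.
For a close enough approximation, this forces $j=m$.
By the theorem of Donatini and Frosini \cite{DF04}, equation \eqref{eq:DF} does hold for some $j$.
\end{proof}

%------------------------------------------------------------
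\section{Concluding Remarks}\label{sec:conclusion}

\subsection{Summary theorem}

Blumberg and Lesnick \cite{BL23} characterize $\dHI$ as the largest distance that is stable and homotopy invariant.
For tame functions on Euclidean space, homotopy invariance is a consequence of two geometric requirements: invariance under reparametrization, and independence of the ambient dimension.

\begin{theorem}
Let $D$ be an extended pseudometric on $\R$-spaces such that $D\leq d_\infty$, and such that $D(f,f^{[k]})=0$ for every tame $f$ and every $k$.
Then
\[
D(f,g)\leq\dHI(\Sub f,\Sub g)
\]
for all $[a,b]$-tame $f,g:\R^n\to\R$, and the right-hand side is itself such a pseudometric.

In particular, let $\mathcal H$ be a colax $[0,\infty)$-equivariant functor from $(\Top\downarrow\R)$ to a category with a flow $(\mathcal C,\mathcal T)$, in the sense of \cite{dSMS18}.
If $\mathcal Hf\cong\mathcal Hf^{[k]}$ for every tame $f$ and every $k$, then
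\[
d_{(\mathcal C,\mathcal T)}(\mathcal Hf,\mathcal Hg)\leq\dHI(\Sub f,\Sub g).
\]
\end{theorem}

\begin{proof}
We have $D(f,g)=D(f^{[k]},g^{[k]})\leq d_\infty(f^{[k]},g^{[k]})$.
Let $k\to\infty$ and apply Theorem~\ref{thm:main}.
That $\dHI$ has the two properties was observed in Section~\ref{sec:definitions}.
For the last statement, take $D(f,g)=d_{(\mathcal C,\mathcal T)}(\mathcal Hf,\mathcal Hg)$, which is at most $d_\infty(f,g)$ by \cite[Sections~3.3 and~4.1]{dSMS18}.
\end{proof}

\subsection{Discussion}

We have shown that the passage from a tame function to its persistent homotopy type is an isometry once the function is given enough room.
The information lost by persistence thus has two separate sources.
One is the way the sublevel sets are embedded in a space of small dimension.
The other is the passage from homotopy types to homology.

Several questions remain.
The number of variables in Theorem~\ref{thm:main}(a) grows as the distance shrinks, and we do not know whether a number depending only on $n$ gives exact equality.
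The dimension in Theorem~\ref{thm:denominators} grows with $m$, so our examples do not determine which denominators occur in a fixed dimension.
Finally, Lemma~\ref{lem:straighten} uses the fact that the sublevel sets are totally ordered, and a version for vector-valued functions would need a different argument.

\end{document}
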